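\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{Three-Way Channels with Multiple Unicast Sessions:
A Short Proof of the Capacity Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian 3-way channel (3WC), three full-duplex users exchange six
private messages. Chaaban, Maier, Sezgin and Mathar showed that the capacity
regions of the 3WC and of an associated Y-channel lie within a constant gap of
one polytope. A short, self-contained proof of this theorem is given here. Once
each user adds a multiple of its own input to its output, all users of the 3WC
observe the same sum, at different noise levels. The same is true in the
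Y-channel if the relay amplifies and forwards. Hence one converse and one scheme
serve both channels. The scheme cuts the common sum into five noiseless modulo
adders, turns these into point-to-point links, and allocates the links by two
explicit formulas. No earlier capacity result or lattice coding theorem is used.
The gap holds for all channel gains, but it is not optimized.
\end{abstract}

\section{Introduction}

Multi-way communication began with Shannon's two-way channel \cite{Shannon}. In
its Gaussian version, the two directions do not affect each other and adaptation
brings no gain \cite{Han}. A third user changes this, since signals now interfere
and each user can relay for the other two. The resulting 3-way channel (3WC) was
studied with multicast messages in \cite{Ong}. With six unicast messages, its
sum-capacity was approximated in \cite{SumCap}, and its whole capacity region by
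Chaaban, Maier, Sezgin and Mathar \cite{CMSM}.

The proof in \cite{CMSM}, the only one we know of, rests on the approximate
capacity region of the Y-channel \cite{CS}, in which three users communicate
through a relay. That result combines bi-directional, cyclic and uni-directional
strategies with nested-lattice codes. To carry it over, \cite{CMSM} lets the
strongest user act as the relay. The link between the other two users then causes
three classes of interference, which are removed by backward decoding and
pre-transmission. Finally, sub-channels are grouped to make the gap universal.

The goal of this paper is \emph{a direct proof of the whole theorem, for both
channels}. We treat the third link as part of the useful signal: together with
suitable self-interference, it completes the channel matrix to rank one. The
steps are:
\begin{itemize}
\item bounding the rates in both channels by one entropy inequality,
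\item reducing both channels to the same five noiseless adders, and
\item serving every point of the polytope by two-way and one-way links built from
these adders.
\end{itemize}
The cyclic strategy, backward decoding, the classification of interference and
the grouping are not needed. The outside facts used are Fano's inequality, the
Gaussian maximum-entropy bound, the law of large numbers, and the volume bound for
a lattice packing.

Several ingredients have earlier sources. The polytope, the parameters of the
associated Y-channel, and the decoding order behind the three-rate bounds come
from \cite{CMSM,CS}. The closest precedent for the rank-one form is the
Y--$\Delta$ product of Maier, Chaaban and Mathar \cite{MCM}, who factor the
channel matrix in a cyclic polynomial model. The same structure underlies the
genie signals in \cite{CMSM}. Signal levels are used as in \cite{ADT,BPT}.
Decoding sums of lattice points is the idea of compute-and-forward \cite{NG}, and
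our lattice comes from a greedy argument of Rogers \cite{Rogers}. The exchange in
Section~\ref{Sec:Links} is a form of interference neutralization
\cite{MDFT,CMSM}. Rerouting through a user is known as a detour scheme
\cite{MMNE}.

As a side result, an amplify-and-forward relay is seen to suffice for the whole
region of the Y-channel within a constant, when the users adapt. The price of the
short proof is the size of the constant. We lose up to $37$ bits per message,
whereas the dedicated analysis in \cite{CS} loses $7/6$ for the Y-channel. The
theorem of \cite{CMSM} does not specify a constant.

Section~\ref{Sec:Model} defines the two channels and Section~\ref{Sec:Main} states
the theorem. Sections~\ref{Sec:Outer} and~\ref{Sec:Inner} prove its two
directions. Two standard lemmas are proved in the appendices.

\section{Notation and System Model}
\label{Sec:Model}

\subsection{Notation}
Logarithms are binary. We put $x^+=\max\{x,0\}$, $C(x)=\frac12\log(1+x)$ and
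$\hat C(x)=(\frac12\log x)^+$. The norm $\|\cdot\|$ is Euclidean, and $x^{(n)}$
stands for $(x(1),\dots,x(n))$. Where $i,j,k$ appear together, they are $1,2,3$ in
some order. For a rate tuple $\bR$, the tuple $(\bR-\Delta)^+$ is formed
componentwise.

\subsection{System Model: 3-Way Channel}
At each time, user $i$ sends $x_i\in\mathbb R$ and receives
\begin{equation}
y_i=h_jx_k+h_kx_j+z_i .
\end{equation}
The noises are $\mathcal N(0,1)$, independent across receivers and time. The real
gains are known to all users and are ordered as $|h_3|\ge|h_2|\ge|h_1|$. Each node
has the same average power constraint. By rescaling the gains we take it to be
$1$, so that the signal-to-noise ratios (SNRs) are $\Gamma_i=h_i^2$.

The message $w_{ij}$ goes \emph{to} user $i$ \emph{from} user $j$ and has rate
$R_{ij}$. The six messages are independent and uniform. Each input of a user is a
function of its own two messages and its past outputs. Each user decodes from its
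own messages and all its outputs. The capacity region $\mathcal C$ is the closure
of the set of tuples $\bR$ achievable with vanishing error probability.

\subsection{System Model: Y-channel}
Here the same users are connected only to a relay:
\begin{equation}
y_r=g_1x_1+g_2x_2+g_3x_3+z_r,\qquad y_i=g_ix_r+z_i .
\label{Eq:Y}
\end{equation}
The relay input $x_r$ is a function of the relay's past outputs. Noises, powers
and messages are as above, and the capacity region is $\mathcal C_Y$. The signs of
the $g_i$ are immaterial, since user $i$ can negate its input and output. The
Y-channel associated with the 3WC has
\begin{equation}
g_i=h_2h_3/h_i,\qquad\text{that is,}\qquad
g_1=h_2h_3/h_1,\quad g_2=h_3,\quad g_3=h_2 .
\end{equation}
Its SNRs $\tG_i=g_i^2$ are
$\tG_1=\Gamma_3\Gamma_2/\Gamma_1\ge\tG_2=\Gamma_3\ge\tG_3=\Gamma_2$.

If $h_1=0$, we set $\tG_1=\infty$ and keep $g_2=h_3$, $g_3=h_2$. User 1 and the
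relay then form one node, so only the 3WC has to be considered in this case.

\section{Summary of the Main Results}
\label{Sec:Main}

Let $\cP(c_1,c_2,c_3)$ be the set of $\bR\in\mathbb R_+^6$ satisfying
\begin{align}
R_{31}+R_{32}&\le c_3,\label{P3a}\\
R_{13}+R_{23}&\le c_3,\label{P3b}\\
R_{21}+R_{31}+\max\{R_{23},R_{32}\}&\le c_2,\label{P2a}\\
R_{12}+R_{13}+\max\{R_{23},R_{32}\}&\le c_2,\label{P2b}\\
R_{31}+R_{32}+R_{12}&\le c_1,\label{P1a}\\
R_{13}+R_{23}+R_{21}&\le c_1,\label{P1b}
\end{align}
and let
\[
\mathcal R=\cP\bigl(\hat C(\Gamma_3\Gamma_2/\Gamma_1),\,\hat C(\Gamma_3),\,
\hat C(\Gamma_2)\bigr).
\]
Expanding the maxima gives the eight inequalities of \cite[Theorem~1]{CMSM}. We
prove that theorem in the following explicit form.

\begin{theorem}
\label{Thm:Main}
For all $\Gamma_3\ge\Gamma_2\ge\Gamma_1\ge0$, the regions $\mathcal C$ and
$\mathcal C_Y$ are within a constant gap of $\mathcal R$. Namely, in either
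channel,
\begin{enumerate}
\item if $\bR$ is in the capacity region, then $(\bR-3)^+\in\mathcal R$;
\item if $\bR\in\mathcal R$, then $(\bR-37)^+$ is in the capacity region.
\end{enumerate}
\end{theorem}

To pass from gaps in the constraints to gaps in the rates, we use that, for
$c_i,\Delta\ge0$,
\begin{equation}
\bR\in\cP(c_1+\Delta,c_2+\Delta,c_3+\Delta)
\ \Longrightarrow\ (\bR-\Delta)^+\in\cP(c_1,c_2,c_3).
\label{Eq:Gap}
\end{equation}
Indeed, each of the eight sums either becomes zero or drops by at least $\Delta$.

The proof is built on one identity. Let $s=g_1x_1+g_2x_2+g_3x_3$. If $h_1\ne0$,
then $h_k=g_ig_j/g_1$, and so in the 3WC
\begin{equation}
y_i+\frac{g_i^2}{g_1}\,x_i=g_i\,\frac{s}{g_1}+z_i .
\label{Eq:RankOne}
\end{equation}
User $i$ can compute the left side. Comparing with \eqref{Eq:Y}, we see that the
3WC acts like a Y-channel whose relay sends $s/g_1$ without noise or delay.

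\section{Capacity Outer Bound}
\label{Sec:Outer}

All eight bounds are instances of the following lemma, which is proved in
Appendix~\ref{App:Fano}.

\begin{lemma}
\label{Lem:Fano}
Let $W$ consist of some of the messages and $S$ of the others. Let $O(t)$ be a
vector of some of the outputs at time $t$, and $Z(t)$ the vector of their noises.
Suppose that $W$ can be decoded from $(S,O^{(n)})$ with vanishing error
probability, and that
\[
O(t)=\eta(t)\,v+K(t)+Z(t).
\]
Here $v$ is a fixed vector, $\eta(t)$ is a linear combination of the inputs at
time $t$ with average power at most $Q$, and $K(t)$ is a function of
$(S,O^{(t-1)})$. Then the rates in $W$ sum to at most $C(Q\|v\|^2)$.
\end{lemma}

In this section, the output $y_i$ of the 3WC with $h_1\neq0$ is redefined to be
the left side of \eqref{Eq:RankOne}. User $i$ can undo this change causally, so
every code remains valid.

We write $\Sigma_{ijk}=R_{ij}+R_{ik}+R_{jk}$. The three messages in this sum can
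be decoded from $y_i^{(n)}$, $y_j^{(n)}$ and the other three messages. First, the
decoder of user $i$ gives $w_{ij}$ and $w_{ik}$. Both messages sent by user $j$
are then known, and its decoder gives $w_{jk}$. We also use that
$\sum_j\theta_jx_j$ has average power at most $(\sum_j|\theta_j|)^2$.

\subsection{Downlink Bounds}
In both channels $y_i=g_i\eta+z_i$, where $\eta=s/g_1$ or $\eta=x_r$ has average
power at most $9$. Apply Lemma~\ref{Lem:Fano} with $K=0$, once with $O=y_3$ and
four times with $O=(y_i,y_j)$. This gives
\[
R_{31}+R_{32}\le C(9\tG_3),\qquad
\Sigma_{231},\Sigma_{321}\le C(18\tG_2),\qquad
\Sigma_{213},\Sigma_{312}\le C(18\tG_1).
\]
If $h_1=0$, the last two bounds are void. The others involve only $y_2$ and $y_3$,
and they hold with $\eta=x_1$.

\subsection{Uplink Bounds}
Now let $O$ be the vector of all outputs, including $y_r$ in the Y-channel. Then
\[
O=(g_2x_2+g_3x_3)\,v+(\text{terms in $x_1$ and $x_r$})+Z,\qquad \|v\|^2\le3 .
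\]
In the 3WC, $v=(g_1,g_2,g_3)/g_1$, or $v=(1,0,0)$ if $h_1=0$. In the Y-channel,
$v$ is the unit vector in the coordinate $y_r$.

For $\Sigma_{123}$ and $\Sigma_{132}$, both messages of user 1 are in $S$. Thus
$x_1(t)$ and $x_r(t)$ are functions of $(S,O^{(t-1)})$, and we can take
$\eta=g_2x_2+g_3x_3$. For $R_{13}+R_{23}$, the messages of user 2 are in $S$ as
well. Users 1 and 2 can decode $W$, the input $x_2(t)$ is also known, and we can
take $\eta=g_3x_3$. Hence
\[
\Sigma_{123},\Sigma_{132}\le C(12\tG_2),\qquad R_{13}+R_{23}\le C(3\tG_3).
\]

These are the eight sums in \eqref{P3a}--\eqref{P1b}. Since
$C(18x)\le\hat C(x)+\frac12\log19<\hat C(x)+3$, part 1 of
Theorem~\ref{Thm:Main} follows from \eqref{Eq:Gap}.

\section{An Achievable Rate Region}
\label{Sec:Inner}

Define the integers
\[
N_i=\lfloor\hat C(\Gamma_i)\rfloor,\qquad a_i=N_2+N_3-N_i ,
\]
so that $a_1\ge a_2=N_3\ge a_3=N_2\ge0$. Call user $i$ \emph{active} if $a_i\ge1$.
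Transmission takes place in blocks of length $n$, and signals now denote vectors in
$\mathbb R^n$.

\subsection{A Common Noisy Sum}
The next lemma is the only step of the scheme in which the two channels differ.

\begin{lemma}
\label{Lem:Sum}
In each block, let each active user $j$ choose $s_j\in\mathbb R^n$ with
$\|s_j\|\le2^{a_j-1}\sqrt n$, and let $s_j=0$ for the other users. In either
channel, there is a way of transmitting within the power constraints that has the
following property. If all noise vectors have norm at most $2\sqrt n$, then by the
end of the next block each active user $i$ knows $s=s_1+s_2+s_3$ up to an error of
norm at most $14\cdot2^{a_1-a_i}\sqrt n$.
\end{lemma}

\begin{proof}
\emph{3WC.} Let $h_i'=h_i$ if $|h_i|\ge1$, and otherwise let $h_i'$ be a nearest
point of $\{-1,1\}$. Then $|h_i-h_i'|\le1$ and $2^{N_i}\le|h_i'|<2^{N_i+1}$. User
$j$ sends $x_j=s_jh_j'/(h_2'h_3')$, which has norm at most $\sqrt n$. Thus
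$y_i=h_j'x_k+h_k'x_j+z_i'$ with $\|z_i'\|\le\|z_i\|+2\sqrt n\le4\sqrt n$. As in
\eqref{Eq:RankOne},
\[
s_i+\frac{h_i'}{h_1'}\,y_i=s+\frac{h_i'}{h_1'}\,z_i' .
\]
Since $|h_i'/h_1'|<2^{N_i-N_1+1}=2^{a_1-a_i+1}$, the error is at most
$8\cdot2^{a_1-a_i}\sqrt n$.

\emph{Y-channel.} We may assume $a_1\ge1$. Every active user has
$|g_i|\ge2^{a_i-1}$. If $N_2\ge1$, this follows from
$|h_2h_3|\ge2^{N_2+N_3}$ and $|h_i|<2^{N_i+1}$. If $N_2=0$, the active users are 1
and 2, and $|g_1|\ge|g_2|\ge2^{N_3}=2^{a_1}=2^{a_2}$.

Active users send $x_j=s_j/g_j$, of norm at most $\sqrt n$, and the others are
silent. The relay receives $y_r=s+z_r$, of norm at most
$(3\cdot2^{a_1-1}+2)\sqrt n\le A\sqrt n$, where $A=3\cdot2^{a_1}$. In the next
block it sends $y_r/A$, or $0$ if the norm of $y_r/A$ exceeds $\sqrt n$. An active
user $i$ computes $Ay_i/g_i=s+z_r+Az_i/g_i$. The error is at most
$(2+12\cdot2^{a_1-a_i})\sqrt n$.
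\end{proof}

Until Section~\ref{Sec:Region}, we assume that all noise vectors have norm at most
$2\sqrt n$.

\subsection{Five Noiseless Adders}
\label{Sec:Adders}

We expand signals in binary, with digits taken from a lattice. The following lemma
is proved in Appendix~\ref{App:Lattice}.

\begin{lemma}
\label{Lem:Lattice}
For every $n$ and $\lambda>0$, there is a full-rank lattice
$\Lambda\subset\mathbb R^n$ with minimum distance at least $\lambda$ in which
every coset of $2\Lambda$ contains a vector of norm less than $2\lambda$.
\end{lemma}

Take $\lambda=\sqrt n/4$, and call the points of $\Lambda$ of norm less than
$2\lambda$ \emph{digits}. A \emph{band} is an interval $[p,q)$ of integer levels
in $[0,a_1)$. User $i$ may \emph{write} in it if $q\le a_i$, and may \emph{read}
it if $p\ge a_1-a_i$. Only active users can write in or read a nonempty band.

The lowest seven levels of a band are left empty, so its \emph{rate} is
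$\rho=(q-p-7)^+$. Bands of rate zero are not used. The alphabet of any other band
is the group
\[
2^{p+7}\Lambda/2^q\Lambda\cong(\mathbb Z/2^\rho\mathbb Z)^n .
\]
By Lemma~\ref{Lem:Lattice}, applied one level at a time, every element of this
group has a representative $\sum_{\ell=p+7}^{q-1}2^\ell d_\ell$ with digits
$d_\ell$.

Fix disjoint bands. User $j$ picks a group element for each band in which it
writes, and lets $s_j$ be the sum of their representatives. Then
$\|s_j\|\le2\lambda\sum_{\ell<a_j}2^\ell<2^{a_j-1}\sqrt n$, so
Lemma~\ref{Lem:Sum} applies.

Consider a reader of $[p,q)$. The contribution to $s$ of this band and the higher
ones lies in $2^{p+7}\Lambda$. The lower bands contribute a vector of norm less
than $3\cdot2\lambda\cdot2^p$, and the error in Lemma~\ref{Lem:Sum} is at most
$14\cdot 2^p\sqrt n=56\lambda2^p$. The total, $62\lambda2^p$, is less than half
the minimum distance of $2^{p+7}\Lambda$. Rounding to this lattice therefore
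removes both, and reducing modulo $2^q\Lambda$ removes the higher bands. Thus each
band is a noiseless \emph{adder}: its readers obtain the group sum of the elements
chosen by its writers.

Put $D=N_2-N_1$, $E=N_3-N_2$ and $M=N_1$. The thresholds for writing and reading
are
\[
a_1=2D+E+M,\quad a_2=D+E+M,\quad a_3=D+M,\quad a_1-a_2=D,\quad a_1-a_3=D+E .
\]
Cutting $[0,a_1)$ at these thresholds gives the following bands, numbered from the
bottom.
\begin{center}
\begin{tabular}{clll}
\toprule
Band & Width & Writers & Readers\\
\midrule
5 & $D$ & $1$ & $1,2,3$\\
4 & $\min\{E,M\}$ & $1,2$ & $1,2,3$\\
3 & $|E-M|$ & $1,2$, and $3$ if $M\ge E$ & $1,2$, and $3$ if $M\ge E$\\
2 & $\min\{E,M\}$ & $1,2,3$ & $1,2$\\
1 & $D$ & $1,2,3$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Let $c_i$ be the total rate of the bands that list user $i$ as a writer. These
bands tile $[0,a_i)$, so
\begin{equation}
c_i\ge a_i-35,\qquad c_1\ge c_2\ge c_3\ge0 .
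\label{Eq:Loss}
\end{equation}

\subsection{From Adders to Links}
\label{Sec:Links}

Call an adder \emph{public} if all three users write and read it, and
\emph{private} if users 1 and 2 do. Band 3 is already of one of these types. We
treat the others in pairs, identifying the alphabets of bands of equal width. An
adder can be split along its $n$ coordinates in any proportion, with a loss of
$O(1/n)$ in rate that we suppress.

\subsubsection{Bands 1 and 5}
Both have rate $c_1-c_2$. Let $0\le\delta\le c_1-c_2$. A part of rate $\delta$ of
band 1 is used as a one-way link to user 1, and the same part of band 5 as a
one-way link from user 1. On the remaining coordinates, user 1 copies into band 5
what it has read in band 1. This gives a public adder of rate $c_1-c_2-\delta$.

\subsubsection{Bands 2 and 4}
These give one public and one private adder, each with the rate of band 2. Let
$\alpha_1,\alpha_2,\alpha_3$ be the public inputs, with sum $\alpha$, and let
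$\beta_1,\beta_2$ be the private inputs, with sum $\beta$. The users write in
band 2 and, two blocks later, in band 4, as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & User 1 & User 2 & User 3 & Sum\\
\midrule
Band 2 & $\alpha_1+\beta_1$ & $\alpha_2+\beta_2$ & $\alpha_3$ & $\alpha+\beta$\\
Band 4 & $(\alpha+\beta)-\beta_1$ & $-\beta_2$ & & $\alpha$\\
\bottomrule
\end{tabular}
\end{center}
User 1 can do this because it has read $\alpha+\beta$ in band 2. All users read
$\alpha$ in band 4. Users 1 and 2 read both bands, and obtain $\beta$ by
subtraction.

In total, the public adders have rate $c_3-\delta$ and the private ones have rate
$c_2-c_3$. An adder used by two users alone is a two-way link of the same rate in
each direction, since each user subtracts its own input. We have proved the
following.

\begin{lemma}
\label{Lem:Links}
Let $0\le\delta\le c_1-c_2$, and let $t_{12},t_{13},t_{23}\ge0$ have sum
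$c_3-\delta$. The following noiseless links can be operated simultaneously:
\begin{itemize}
\item two-way links $1\leftrightarrow2$, $1\leftrightarrow3$ and
$2\leftrightarrow3$, of rates $c_2-c_3+t_{12}$, $t_{13}$ and $t_{23}$;
\item two one-way links of rate $\delta$, either $3\to1$ and $1\to2$, or $2\to1$
and $1\to3$.
\end{itemize}
\end{lemma}

\subsection{Rate Allocation}
\label{Sec:Allocation}

Let $\bR\in\cP(c_1,c_2,c_3)$. We show that these links carry $\bR$, if user 1 also
forwards some bits. Reversing all directions, $R_{ij}\leftrightarrow R_{ji}$,
preserves both the polytope and the choices offered by Lemma~\ref{Lem:Links}. Each
of the two steps below uses this symmetry once.

\subsubsection{Equalizing $R_{23}$ and $R_{32}$}
By symmetry, assume $R_{32}\ge R_{23}$. Put
\begin{equation}
r=\min\{R_{32},\ c_3-R_{13},\ c_1-R_{13}-R_{21}\}.
\label{Eq:r}
\end{equation}
By \eqref{P3b} and \eqref{P1b}, $r\ge R_{23}$. Pad $w_{23}$ to rate $r$, and route
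a part of rate $R_{32}-r$ of $w_{32}$ through user 1. It then suffices to carry
the tuple $\bR'$ that agrees with $\bR$ except for
\[
R_{23}'=R_{32}'=r,\qquad R_{12}'=R_{12}+R_{32}-r,\qquad
R_{31}'=R_{31}+R_{32}-r .
\]

This tuple is again in the polytope. The left sides of \eqref{P3a}, \eqref{P2a}
and \eqref{P2b} are unchanged, while \eqref{P3b} and \eqref{P1b} hold by
\eqref{Eq:r}. The left side of \eqref{P1a} becomes $R_{31}+R_{12}+2R_{32}-r$. For
the three possible values of $r$ in \eqref{Eq:r}, it equals, respectively,
\begin{align*}
R_{31}+R_{32}+R_{12}&\le c_1,\\
(R_{31}+R_{32})+(R_{12}+R_{13}+R_{32})-c_3&\le c_2\le c_1,\\
(R_{21}+R_{31}+R_{32})+(R_{12}+R_{13}+R_{32})-c_1&\le2c_2-c_1\le c_1 .
\end{align*}

\subsubsection{Choosing the links}
We may now assume $R_{23}=R_{32}=r$ and, by symmetry, $R_{13}\ge R_{31}$. In
Lemma~\ref{Lem:Links}, choose the one-way links $3\to1$ and $1\to2$, and put
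\[
\delta=\min\{c_1-c_2,\ R_{13}-R_{31}\},\qquad
t_{23}=r,\quad t_{13}=R_{13}-\delta,\quad t_{12}=c_3-r-R_{13}.
\]
The three $t$'s sum to $c_3-\delta$, and $t_{12}\ge0$ by \eqref{P3b}. Users 2 and
3 get rate $r$ in each direction. The direction $3\to1$ gets
$t_{13}+\delta=R_{13}$, and $1\to3$ gets $t_{13}\ge R_{31}\ge0$. The direction
$2\to1$ gets $c_2-r-R_{13}$, which is at least $R_{12}$ by \eqref{P2b}. Finally,
$1\to2$ gets
\[
c_2-r-R_{13}+\delta=\min\{c_1-r-R_{13},\ c_2-r-R_{31}\}\ge R_{21},
\]
by \eqref{P1b} and \eqref{P2a}.

\subsection{Achievable Rate Region}
\label{Sec:Region}

Run the scheme with fresh data in each of $B$ blocks. Data are forwarded a bounded
number of times: by the relay, between paired bands, and along the detour through
user 1. Hence everything is delivered within $B+O(1)$ blocks. The power constraints
always hold. There is no error unless one of the noise vectors in these blocks has
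norm above $2\sqrt n$. For fixed $B$, the probability of this event tends to zero as
$n\to\infty$, by the law of large numbers. Letting $B\to\infty$ afterwards gives
the following proposition.

\begin{proposition}
\label{Prop:Inner}
In both channels, the capacity region contains $\cP(c_1,c_2,c_3)$.
\end{proposition}

It remains to compare this region with $\mathcal R$. We have
$\hat C(\Gamma_3)<a_2+1$ and $\hat C(\Gamma_2)<a_3+1$. If $\Gamma_1\ge1$, then
\[
\hat C(\tG_1)=\hat C(\Gamma_3)+\hat C(\Gamma_2)-\hat C(\Gamma_1)<a_1+2 .
\]
If $\Gamma_1<1$, then $a_1=a_2+a_3$. On $\mathcal R$, the left sides of
\eqref{P1a} and \eqref{P1b} are at most $\hat C(\Gamma_2)+\hat C(\Gamma_3)<a_1+2$,
by \eqref{P3a}--\eqref{P2b}. In both cases, \eqref{Eq:Loss} gives
\[
\mathcal R\subseteq\cP(a_1+2,a_2+2,a_3+2)\subseteq\cP(c_1+37,c_2+37,c_3+37).
\]
Part 2 of Theorem~\ref{Thm:Main} now follows from \eqref{Eq:Gap} and
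Proposition~\ref{Prop:Inner}, and the proof is complete.

\section{Conclusion}

The 3WC and its associated Y-channel have nearly the same capacity region because
both deliver one common sum to all users. Working with this sum gives a single
converse and a single scheme. In particular, $\mathcal C$ and $\mathcal C_Y$ are
within $40$ bits per message of each other, which recovers the $\Delta$--Y
relation of \cite[Theorem~2]{CMSM}.

The argument also shows what is special about three users. Their three link gains,
when nonzero, can always be completed to a matrix of rank one. With four or more
users this requires relations among the gains, so larger networks will need a
further idea.

\appendices

\section{Proof of Lemma~\ref{Lem:Fano}}
\label{App:Fano}

Let $R_W$ be the sum of the rates in $W$. By Fano's inequality, the independence
of $W$ and $S$, and the chain rule,
\[
n(R_W-\varepsilon_n)\le I(W;O^{(n)}\mid S)
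=\sum_{t=1}^n\Bigl[h\bigl(O(t)\mid S,O^{(t-1)}\bigr)
-h\bigl(O(t)\mid W,S,O^{(t-1)}\bigr)\Bigr],
\]
where $\varepsilon_n\to0$. The first entropy is at most $h(\eta(t)v+Z(t))$, since
$K(t)$ is determined by the conditioning. The second is at least $h(Z(t))$, as one
sees by conditioning further on $\eta(t)$. Indeed, $Z(t)$ is independent of the
messages, the past outputs and the present inputs.

The vector $\eta(t)v+Z(t)$ has second-moment matrix
$I+\mathbb E[\eta(t)^2]\,vv^{\mathsf T}$, whose determinant is
$1+\mathbb E[\eta(t)^2]\,\|v\|^2$. By the Gaussian maximum-entropy bound
\cite{CT}, the $t$-th summand is at most $C(\mathbb E[\eta(t)^2]\,\|v\|^2)$. Since
$C$ is concave and increasing, the sum is at most $nC(Q\|v\|^2)$. \hfill$\square$

\section{Proof of Lemma~\ref{Lem:Lattice}}
\label{App:Lattice}

We use Rogers' greedy construction \cite{Rogers}, in base two. Start from
$\Lambda=\lambda\mathbb Z^n$. Suppose that some coset $u+2\Lambda$, with
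$u\in\Lambda$, has no vector of norm less than $2\lambda$. Then every vector of
$u/2+\Lambda$ has norm at least $\lambda$. Hence $\Lambda\cup(u/2+\Lambda)$ is a
lattice with minimum distance at least $\lambda$ and half the covolume of
$\Lambda$. Replace $\Lambda$ by it and repeat.

The covolume cannot fall below the volume of a ball of radius $\lambda/2$, because
the open balls of that radius around lattice points are disjoint. So the process
stops, and the last lattice has the required property. \hfill$\square$

\end{document}
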